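\documentclass{amsart}
\usepackage{amssymb}

\newcommand\RR{\mathbb{R}}
\newcommand\CC{\mathbb{C}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\im{\operatorname{Im}}
\newcommand\re{\operatorname{Re}}
\newcommand\tr{\operatorname{tr}}
\newcommand\SL{\mathrm{SL}}
\newcommand\AdS{\mathrm{AdS}}
\newcommand\pa{\partial}
\newcommand\cC{\mathcal{C}}
\newcommand\cS{\mathcal{S}}
\newcommand\sR{\mathsf{R}}
\newcommand\sS{\mathsf{S}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}
\theoremstyle{definition}
\newtheorem{Def}[lemma]{Definition}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\begin{document}

\title{Breakdown of open strings in anti-de Sitter space}
\author{Claude}
\date{Autonomous unpublished manuscript}

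\begin{abstract}
We study timelike minimal surfaces, or strings, in three-dimensional
anti-de Sitter space whose two ends are held at rest on the conformal
boundary. When the ends are antipodal there is a static, totally geodesic
solution, $\AdS_2$, whose linear modes are completely resonant. We prove that
every other initially embedded string with these ends becomes singular in
finite time. Thus every nontrivial smooth perturbation of $\AdS_2$, however
small, breaks down.

For arbitrary positions of the ends, we show that a string breaks down
whenever its second fundamental form takes both signs on null vectors.
Singularities of this kind had been observed in numerical simulations. The
proof combines large data estimates along reflected null rays with Floquet
theory for the Lax pair.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the long-time behavior of strings in anti-de Sitter space
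$\AdS_3$, which is $\RR_t\times\RR^2$ with the metric
$$
g=-(1+r^2)\,dt^2+\frac{dr^2}{1+r^2}+r^2\,d\phi^2
$$
in polar coordinates $(r,\phi)$. The conformal metric $\hat g=(1+r^2)^{-1}g$
extends to the product metric on $\RR\times\mathbb{S}^2_+$, where
$\mathbb{S}^2_+$ is a closed hemisphere. We fix $\phi_0\in(0,2\pi)$, and hold
the ends of the string on the lines $\phi=0$ and $\phi=\phi_0$ of the boundary.

\begin{Def}
A {\em string} on $[0,T)$ is a smooth $\hat g$-timelike immersion
$$
[0,T)\times[0,1]\to\RR\times\mathbb{S}^2_+,\qquad (t,s)\mapsto(t,c_t(s)),
$$
with the following properties. The {\em left edge} $s=0$ and the {\em right
edge} $s=1$ are mapped to the boundary lines $\phi=0$ and $\phi=\phi_0$, and the
immersion is transversal to the boundary there. The remaining points are mapped
to the interior, where the mean curvature with respect to $g$ vanishes. The
string is {\em global} if $T=\infty$.
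\end{Def}

In the AdS/CFT correspondence such a surface describes the flux tube between a
quark and an antiquark \cite{Maldacena,Rey-Yee}. In the antipodal case,
$\phi_0=\pi$, the basic example is the {\em straight string}
$\Sigma_0=\{r\sin\phi=0\}$, a totally geodesic copy of $\AdS_2$. The linearized
equation on $\Sigma_0$ is a Klein-Gordon equation with frequencies
$2,3,4,\ldots$. Its solutions do not decay, and the frequencies are completely
resonant. The same two features underlie the instability of anti-de Sitter space
itself under the Einstein equations. That instability was conjectured by
Dafermos and Holzegel \cite{Dafermos-Holzegel}, found numerically by Bizo\'n and
Rostworowski \cite{Bizon-Rostworowski}, and proved by Moschidis
\cite{Moschidis} for the Einstein--massless Vlasov system in a scale-invariant
norm.

The corresponding question for strings, whether arbitrarily small perturbations
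lead to singularities, has been studied numerically. Ishii and Murata
\cite{Ishii-Murata} considered a non-resonant string, with ends at rest in the
Poincar\'e patch. They found that cusps form, but only above a threshold
amplitude. In the same setting Vegh \cite{Vegh} observed that cusps are created
near null lines across which the second fundamental form changes type, and he
matched the threshold numerically with the appearance of such lines. Ishii,
Murata and Yoshida \cite{IMY} simulated the problem considered here. They found
cusps in the antipodal case as well, at times which grow rapidly as the amplitude
decreases \cite[Section~6.2]{IMY}. Exact waves on the straight string traveling
in one direction were constructed by Mikhailov \cite{Mikhailov}, but these do
not describe reflection at fixed ends. For the integrability of boundary
conditions we refer to \cite{IMY,CTZ}.

Rigorous results on singularities of strings in $2+1$ dimensions include those
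of Nguyen and Tian \cite{Nguyen-Tian}, Jerrard, Novaga and Orlandi \cite{JNO},
and Paxton \cite{Paxton}. They concern closed strings, or strings whose tangent
turns through a large angle, and they do not apply near a straight string.
Indeed, in Minkowski space a slightly perturbed segment with fixed ends stays
regular forever, by d'Alembert's formula. To our knowledge it was not known
whether $\Sigma_0$ is stable. We show that it is not, and that no perturbation
escapes.

\begin{thm}\label{thm:intro-antipodal}
(See Theorem~\ref{thm:antipodal}.) Let $\phi_0=\pi$. The straight string is the
only global string whose initial curve $c_0$ is embedded.
\end{thm}

No smallness, symmetry or genericity is assumed. There are many strings to which
the theorem applies. For instance, any smooth timelike initial data which agree
with those of $\Sigma_0$ near the ends generate a string for a short time, by the
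local theory of quasilinear wave equations and finite speed of propagation.
Since $\AdS_3$ is totally geodesic in $\AdS_n$ and in
$\AdS_5\times\mathbb{S}^5$, the straight string has arbitrarily small smooth
perturbations which become singular in those spaces too.

Theorem~\ref{thm:intro-antipodal} follows from a criterion valid for all
$\phi_0$. It shows that, for our boundary conditions, the change of type
observed by Vegh is sufficient for breakdown.

\begin{thm}\label{thm:intro-sign}
(See Theorem~\ref{thm:sign}.) Suppose that the second fundamental form of a
string, with respect to a continuous unit normal, takes both signs on null
tangent vectors at $t=0$. Then the string is not global. In null coordinates
$(u,v)$, in which the induced metric is $-4w^{-2}\,du\,dv$, its maximal
continuation ends at a finite value of $u+v$, and $w$ is unbounded as this value
is approached.
\end{thm}

Thus the induced metric degenerates, which is how a cusp appears in these
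coordinates. The criterion resembles McKean's theorem that a periodic solution
of the Camassa-Holm equation breaks if its momentum changes sign \cite{McKean};
see also \cite{Preston}. Our argument is by contradiction. It gives no bound on
the lifespan, and we make no claim about the converse of
Theorem~\ref{thm:intro-sign}.

The idea of the proof is the following. After reflection in its edges, a string
becomes a spatially periodic solution of an integrable equation, and so has a
conserved band spectrum. If the second fundamental form changes sign, the bands
extend to both $+\infty$ and $-\infty$. For a global string we construct a
holomorphic function $\Omega$ of the spectral parameter, in the spirit of
Johnson and Moser \cite{Johnson-Moser}, which measures the growth and rotation of
Floquet solutions along a reflected null ray. The ray is chosen in a region where
the spectral problem does not oscillate for large positive values of the
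parameter. This forces $\im\Omega$ to be constant to infinite order at $+\infty$.
On the other hand $\re\Omega$ vanishes on the bands. Together these facts make
$\Omega$ constant, which is incompatible with the reflection symmetry.

We set up the Lax pair in Section~\ref{sec:spinors}, and treat the energy and
the reflection in Section~\ref{sec:energy}. Section~\ref{sec:transfer} contains
the uniform estimates along the ray. The function $\Omega$ is constructed in
Section~\ref{sec:Floquet}, and the complex analysis which makes it constant is
in Section~\ref{sec:vanishing}. The theorems are proved in
Section~\ref{sec:sing}.

\section{Null coordinates and spinors}\label{sec:spinors}

We identify $\RR^{2,2}$ with the real $2\times2$ matrices, with
$\langle X,X\rangle=\det X$. Then $\AdS_3$ covers the quadric $\det X=-1$ by
$$
X=\sqrt{1+r^2}\,\sS_t+r\,\sR_\phi,\qquad
\sS_t=\begin{pmatrix}\cos t&\sin t\\ \sin t&-\cos t\end{pmatrix},\quad
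\sR_\phi=\begin{pmatrix}\cos\phi&\sin\phi\\ -\sin\phi&\cos\phi\end{pmatrix}.
$$
For column vectors we write $\omega(a,b)=\det(a,b)$ and $a\otimes b=ab^T$. Thus
$$
2\langle a\otimes b,a'\otimes b'\rangle=\omega(a,a')\,\omega(b,b').
$$

Let a string be given, and consider a slice $t=t_0$ with $t_0>0$ small. Near each
endpoint of the slice choose null coordinates $u,v$ for the metric induced by
$\hat g$. We require that both increase to the future, that $v$ increases from
left to right, that $u+v=0$ at the endpoint, and that
\begin{equation}\label{eq:edges}
v-u=0\ \text{on the left edge},\qquad v-u=1\ \text{on the right edge}.
\end{equation}
The slice is orthogonal to the edges, so a small modification turns it into a
spacelike curve $\cC$ on which $u+v=0$ near the ends. Extend $v=-u$ to a
coordinate along $\cC$. A past directed null ray from the future of $\cC$ reaches
$\cC$ after finitely many reflections. Hence $u,v$ extend uniquely, subject to
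\eqref{eq:edges}, and identify the future of $\cC$ with a past-closed subset of
$$
W=\{u+v\ge0,\ 0\le v-u\le1\}.
$$
A {\em $u$-segment} is a segment on which $v$ is constant, and a
{\em $v$-segment} is one on which $u$ is constant.

The metric induced by $g$ is $-4w^{-2}\,du\,dv$, where $w$ is a smooth positive
multiple of $(1+r^2)^{-1/2}$. So $w$ is smooth and vanishes simply at the edges.
If $\nu$ is the unit normal, the structure equations of a minimal surface are
\begin{equation}\label{eq:structure}
\begin{gathered}
X_{uu}=-2\frac{w_u}{w}X_u+2p\nu,\qquad X_{vv}=-2\frac{w_v}{w}X_v+2q\nu,\\
X_{uv}=-2w^{-2}X,\qquad \nu_u=pw^2X_v,\qquad \nu_v=qw^2X_u.
\end{gathered}
\end{equation}
Here $2p$ and $2q$ are the values of the second fundamental form on $\pa_u$ and
$\pa_v$. The Codazzi equations say that $p=p(u)$ and $q=q(v)$. These functions
are smooth up to the edges, since every null line passes through the interior
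(the coordinates extend slightly to the past of $\cC$). The Gauss equation is
\begin{equation}\label{eq:Gauss}
(\log|w|)_{uv}=w^{-2}+pq\,w^2,\quad\text{that is,}\quad
ww_{uv}-w_uw_v=1+pq\,w^4.
\end{equation}
On the edges $w_u+w_v=0$, so $w_u=-1$ on the left edge and $w_u=1$ on the right
one. Differentiating \eqref{eq:Gauss} in $u$ shows that $w_{uu}=0$ where $w=0$.
Hence $Q=w_{uu}/w$ is smooth.

For $\lambda\in\CC^*=\CC\setminus\{0\}$, equation \eqref{eq:Gauss} is the
compatibility condition of
\begin{equation}\label{eq:Lax}
\begin{aligned}
(\psi/w)_u&=w^{-2}\chi,&\qquad \chi_u&=\lambda pw\psi,\\
(\chi/w)_v&=-w^{-2}\psi,&\qquad \psi_v&=\lambda^{-1}qw\chi.
\end{aligned}
\end{equation}
The first equation says that $\chi=w\psi_u-w_u\psi$. In terms of $(\psi,\psi_u)$
the system is
\begin{equation}\label{eq:Hill}
\psi_{uu}=(Q+\lambda p)\psi,\qquad \psi_v=\lambda^{-1}qw\chi,\qquad
\psi_{uv}=\lambda^{-1}qw_u\chi+pq\,w^2\psi.
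\end{equation}
This form is trace free and has smooth coefficients up to the edges. In
particular Wronskians of solutions are constant.

The reduction to \eqref{eq:Gauss} goes back to \cite{Pohlmeyer,deVega-Sanchez},
and the representation of $X$ in the next lemma is a form of the one in
\cite{JJKV}. What we need in addition is its behavior at the edges. Put
$R_0=-\sR_{\phi_0}$. This is a rotation, equal to the identity in the antipodal
case.

\begin{lemma}\label{lemma:spinors}
For one choice of the sign of $\nu$ there are $\RR^2$-valued solutions
$(\psi,\chi)=(a_\pm,b_\pm)$ of \eqref{eq:Lax} with $\lambda=\pm1$, such that
$\omega(a_\pm,b_\pm)=w$ and
\begin{equation}\label{eq:frame}
\begin{aligned}
X&=w^{-1}(a_+\otimes b_-+b_+\otimes a_-),&\quad X_u&=2w^{-2}\,b_+\otimes b_-,\\
\nu&=w^{-1}(a_+\otimes b_--b_+\otimes a_-),&\quad X_v&=-2w^{-2}\,a_+\otimes a_-.
\end{aligned}
\end{equation}
The matrices $Y_\pm=(a_\pm,\pa_ua_\pm)\in\SL(2,\RR)$ satisfy
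\begin{equation}\label{eq:bc}
Y_+=Y_-\ \text{on the left edge},\qquad Y_+=R_0Y_-\ \text{on the right edge}.
\end{equation}
Moreover, $p$ and $q$ are restrictions of a single smooth function of period $1$.
\end{lemma}

\begin{proof}
At an interior point, take any vectors with $\omega(a_\pm,b_\pm)=w$. The four
matrices in \eqref{eq:frame} have the same inner products as the frame of the
string. Pairing the two null vectors with the Killing field $\pa_t$ gives
\begin{equation}\label{eq:dt}
(1+r^2)\,t_u=\frac{|b_+|^2+|b_-|^2}{2w^2},\qquad
(1+r^2)\,t_v=\frac{|a_+|^2+|a_-|^2}{2w^2},
\end{equation}
so they are future directed. The group $\SL(2,\RR)\times\SL(2,\RR)$ acts as the
identity component of $\mathrm{O}(2,2)$. Therefore, after choosing the sign of
$\nu$, we can arrange that \eqref{eq:frame} holds at this point. Extend
$a_\pm,b_\pm$ by \eqref{eq:Lax}. The Wronskians
$\omega(a_\pm,b_\pm)/w=\det Y_\pm$ remain equal to $1$. The right hand sides of
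\eqref{eq:frame} solve the linear system \eqref{eq:structure}, so
\eqref{eq:frame} holds everywhere.

On an edge, $b_\pm=-w_ua_\pm$, and \eqref{eq:Hill} gives the tangential
derivatives
\begin{equation}\label{eq:tangential}
(\pa_u+\pa_v)a_\pm=\pa_ua_\pm,\qquad
(\pa_u+\pa_v)\pa_ua_\pm=\big(Q\pm(p-q)\big)a_\pm.
\end{equation}
On the left edge $wX=2a_+\otimes a_-$ is a positive multiple of $\sS_t+I$, which
is symmetric and nonnegative. Hence $a_+=\kappa a_-$ with $\kappa>0$. The first
identity in \eqref{eq:tangential} and $\det Y_\pm=1$ give $\kappa=1$, and then
$Y_+=Y_-$. On the right edge $wXR_0^T=-2a_+\otimes R_0a_-$ is symmetric and
nonpositive, and the same argument gives $Y_+=R_0Y_-$. The second identity in
\eqref{eq:tangential} now shows that $p=q$ on both edges. By \eqref{eq:edges},
this is the last claim.
\end{proof}

From now on $p$ denotes this periodic function, so that $q(v)=p(v)$.

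\section{Energy and reflection}\label{sec:energy}

The energy of the string is the integral of
$$
\varepsilon=(1+r^2)(t_v\,dv-t_u\,du),
$$
which diverges at the edges. We renormalize it by completing a square. For a
rotation $R=\sR_\alpha$ let
$\ell_R=\frac12\tr(XR^T)=r\cos(\phi-\alpha)$. By \eqref{eq:frame} and
\eqref{eq:dt},
\begin{equation}\label{eq:beta}
\beta_R:=\varepsilon+d\ell_R
=\frac{|a_+-Ra_-|^2\,dv-|b_+-Rb_-|^2\,du}{2w^2}.
\end{equation}
The two equations in \eqref{eq:Lax} which do not contain $\lambda$ show that
$\beta_R$ is closed. We integrate these forms only over curves with
$du\le0\le dv$, where they are nonnegative. Null segments are oriented
accordingly in such integrals.

\begin{lemma}\label{lemma:energy}
There is a constant $C$, depending only on the string near $\cC$, with the
following properties. Every null segment $\Gamma$ in the future of $\cC$ is the
union of two segments, on each of which $\int\beta_R\le C$ for some rotation $R$.
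If the endpoints $z,z'$ of $\Gamma$ are interior points, then
\begin{equation}\label{eq:flux}
\int_\Gamma\varepsilon\le C+r(z)+r(z').
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:bc}, the vectors $a_+-a_-$ and $b_+-b_-$ are $O(w^2)$ at the left
edge. So $\beta_I$ is smooth and vanishes there. The same holds for $\beta_{R_0}$
at the right edge. Take a curve from the left edge to the right edge with
$du\le0\le dv$, and an interior point $z_*$ on it. By Stokes' theorem,
\begin{equation}\label{eq:E}
E=\int_{\rm left}^{z_*}\beta_I+\int_{z_*}^{\rm right}\beta_{R_0}
-\ell_I(z_*)+\ell_{R_0}(z_*)
\end{equation}
depends neither on the curve nor on $z_*$. We have $\ell_I-r\to0$ at the left
edge and $\ell_{R_0}+r\to0$ at the right edge. Hence $E$ is also the limit of
$\int_{z}^{z'}\varepsilon-r(z)-r(z')$ as $z,z'$ tend to the two ends of the curve.

Choose $z_*$ where $r$ attains its minimum $r_*$ on the curve. Since $X_u$ and
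$X_v$ are null, the triangle and Cauchy-Schwarz inequalities give
$$
\varepsilon\ge(dr^2+r^4d\phi^2)^{1/2}\ge(1-r_*^4/r^4)^{1/2}\,|dr|+r_*^2\,|d\phi|
$$
along the curve, if $r_*>0$. Therefore
$E\ge\min(\phi_0,2\pi-\phi_0)\,r_*^2-3r_*$. Thus $r_*$ is bounded, and so are both
integrals in \eqref{eq:E}.

Any null segment lies on such a curve: follow the two past directed null rays
from its future endpoint until they meet an edge or $\cC$, and continue along
$\cC$ if necessary. Splitting at $z_*$ gives the first claim, and
\eqref{eq:beta} then gives \eqref{eq:flux}.
\end{proof}

\begin{cor}\label{cor:global}
For a global string, the null coordinates cover all of $W$.
\end{cor}

\begin{proof}
On a null segment $\varepsilon=(1+r^2)|dt|$. Since $|\ell_R|\le r$,
$$
|dt|\le\frac{\beta_R-d\ell_R}{1+\ell_R^2}\le\beta_R-d\arctan\ell_R.
$$
By Lemma~\ref{lemma:energy}, $t$ changes by a bounded amount on any null segment.
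So every future directed ray reaches an edge, and the reflected ray from $(0,0)$
can be continued indefinitely. Its past is $W$.
\end{proof}

Next we remove the edges. The reflections in them, and their composition, are
$$
\iota(u,v)=(v,u),\qquad \iota'(u,v)=(v-1,u+1),\qquad
\Theta(u,v)=\iota\iota'(u,v)=(u+1,v-1).
$$
We extend $w$ by requiring it to be odd under $\iota$ and $\iota'$. Substitution
in \eqref{eq:Lax} shows that if $(\psi,\chi)$ is a solution with parameter
$\lambda$, then $(\chi,\psi)\circ\iota$ and $(\chi,\psi)\circ\iota'$ are solutions
with parameter
$$
\lambda^*=-1/\lambda.
$$
We therefore extend the spinors to all reflected copies of their domain by
\begin{equation}\label{eq:reflect}
(a_+,b_+)=(b_-,a_-)\circ\iota=-(R_0b_-,R_0a_-)\circ\iota'.
\end{equation}

\begin{lemma}\label{lemma:reflect}
The extended functions $w,a_\pm,b_\pm$ are smooth and satisfy \eqref{eq:Gauss}
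and \eqref{eq:Lax}. We have $w\circ\Theta=w$ and
$a_+\circ\Theta=-R_0^{-1}a_+$. On each line $v-u=k$, $k\in\ZZ$, the matrix
$Y_+Y_-^{-1}$ is a constant rotation. Lemma~\ref{lemma:energy} holds in every
strip $k\le v-u\le k+1$, with the same constant.
\end{lemma}

\begin{proof}
The extensions are continuous, by \eqref{eq:bc} and because $b_\pm=-w_ua_\pm$ on
the edges. They are smooth up to the boundary in each strip, where they solve
\begin{equation}\label{eq:semilinear}
\pa_va_\pm=\pm p(v)\,\omega(a_\pm,b_\pm)\,b_\pm,\qquad
\pa_ub_\pm=\pm p(u)\,\omega(a_\pm,b_\pm)\,a_\pm.
\end{equation}
The lines $v-u=k$ are non-characteristic for this system, so the derivatives from
the two sides agree to all orders. The remaining claims follow from
\eqref{eq:reflect}. For the last one, note that $X$ is defined in each strip by
\eqref{eq:frame}, and that multiplying the two pairs of spinors by rotations does
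not change $r$ or $\varepsilon$.
\end{proof}

We continue to call the lines $v-u\in\ZZ$ edges. They form the zero set of $w$.

\section{Transfer matrices}\label{sec:transfer}

{\em In this section and the next we assume that the solution is defined on the
whole half plane $u+v\ge0$, and that $p$ takes both signs.} Fix $u_0\ge2$ and
$\delta>0$ such that $p>0$ on $[u_0-5\delta,u_0+5\delta]$. Then $10\delta<1$. We
estimate the solution along the line $u=u_0$, which is an unfolded reflected ray.
It crosses the edges at the points
$$
o_k=(u_0,u_0+k),\qquad k=0,1,2,\ldots.
$$
The constants $c,C>0$ below may depend on the solution, but never on $k$.

\begin{lemma}\label{lemma:ray}
There are points $z_k'=(u_0,v_k')$ and $z_k=(u_0,v_k)$, with $u_0+k-v_k'$ and
$v_k-u_0-k$ in $[\delta,2\delta]$, at which $|a_\pm/w|+|b_\pm|\le C$, and such that
\begin{equation}\label{eq:ray}
\int_{v_k'}^{v_k}|b_+(u_0,v)|^2\,dv
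+\int_{v_k}^{v_{k+1}'}\frac{|a_+(u_0,v)|^2}{w(u_0,v)^2}\,dv\le C.
\end{equation}
\end{lemma}

\begin{proof}
Translate the coordinates so that $o_k$ is the origin. In the square
$|u|,|v|\le5\delta$ we then have $p(u),p(v)\ge c$, and $w$ vanishes only on the
diagonal.

{\em Step 1: a bound for $w$.} In this square both terms on the right of
\eqref{eq:Gauss} are positive. This yields a universal bound of the kind
introduced by Keller and Osserman \cite{Keller,Osserman}. If $\zeta$ is a fixed
cutoff supported in the square and off the diagonal, then
$$
\iint\zeta^4(w^2+w^{-2})\le C\iint|(\zeta^4)_{uv}|\,\big|\log|w|\big|
\le C\Big(\iint\zeta^4(w^2+w^{-2})\Big)^{1/2}.
$$
So the left hand side is bounded. By Fubini's theorem there are
$v_*\in[\delta,2\delta]$ and $u_*\in[-2\delta,-\delta]$ such that $w^2+w^{-2}$ has
bounded integral over both
$$
\Gamma_1=[-2\delta,0]\times\{v_*\}\quad\text{and}\quad
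\Gamma_2=\{u_*\}\times[0,2\delta].
$$

{\em Step 2: a bound for the spinors.} On $\Gamma_1$ put $m_1=w^{-2}$ and
$m_2=pw^2$. Both have bounded integrals, and $m_1m_2\ge c$. By Cauchy-Schwarz, both
have integral at least $c$ over every subinterval of length $\eta=\delta/27$. By
Lemma~\ref{lemma:energy}, there are a half $\Gamma$ of $\Gamma_1$ and a rotation
$R$ with
$$
\int_\Gamma|b_+-Rb_-|^2\,m_1\,du\le C.
$$
Let $(f_+,\chi_+)$ and $(f_-,\chi_-)$ be corresponding Cartesian components of
$(a_+/w,b_+)$ and $(Ra_-/w,Rb_-)$. Set
$$
y_1=\chi_+-\chi_-,\quad y_2=f_++f_-,\quad y_3=\chi_++\chi_-,\quad y_4=f_+-f_-.
$$
Then $\int_\Gamma y_1^2m_1\le C$, and by \eqref{eq:Lax},
$$
y_1'=m_2y_2,\qquad y_2'=m_1y_3,\qquad y_3'=m_2y_4,\qquad y_4'=m_1y_1.
$$
We claim that for $j=1,\ldots,4$, every subinterval of $\Gamma$ of length
$3^{j-1}\eta$ contains a point where $|y_j|\le C$. For $j=1$ this follows from the
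integral bound. To pass from $j$ to $j+1$, take such points in the two outer
thirds of the interval, and apply the weighted mean value theorem to the integral
of $y_j'$ between them. This proves the claim.

Now $y_4'$ is bounded in $L^1(\Gamma)$, so $y_4$ is bounded on $\Gamma$. The
equations then bound $y_3$, $y_2$ and $y_1$ in turn, and Gronwall's inequality
extends the bounds to $\Gamma_1$. Thus $a_\pm/w$ and $b_\pm$ are bounded on
$\Gamma_1$. The $v$-equations in \eqref{eq:Lax} have the same form for
$(-b_\pm/w,a_\pm)$, with the signs $\pm$ interchanged. So $b_\pm/w$ and $a_\pm$ are
bounded on $\Gamma_2$. In particular,
\begin{equation}\label{eq:sides}
\int_{\Gamma_1}|a_+|^2\,du+\int_{\Gamma_2}|b_+|^2\,dv\le C.
\end{equation}

{\em Step 3: reaching the edge.} By \eqref{eq:semilinear}, the form
$p(u)|a_+|^2\,du+p(v)|b_+|^2\,dv$ is closed. Its coefficients are nonnegative in the
square. Integrate it from $(u_*,0)$ to $(0,v_*)$ along the two halves of the
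boundary of $[u_*,0]\times[0,v_*]$. One half lies in $\Gamma_1\cup\Gamma_2$, and
the other contains $\{0\}\times[0,v_*]$. So \eqref{eq:sides} gives
$\int_0^{v_*}|b_+(0,v)|^2\,dv\le C$.

We take $z_k=(0,v_*)$. The same argument, with all the sets reflected through the
origin, gives $z_k'$ and the rest of the first integral in \eqref{eq:ray}.
Finally, $X$ is bounded at $z_k$ and $z_{k+1}'$ by \eqref{eq:frame}. Hence
\eqref{eq:flux} and \eqref{eq:dt} bound the second integral.
\end{proof}

Let $\cS_\lambda$ be the two-dimensional space of solutions of \eqref{eq:Hill} on
the half plane. The {\em monodromy} $G(\lambda)\psi=\psi\circ\Theta$ acts on it
with determinant $1$, and we put
$$
\Delta(\lambda)=\tr G(\lambda).
$$
For $\psi\in\cS_\lambda$ define a smooth $\CC^2$-valued function $d=d_\psi$ by
$\psi=\omega(d,a_+)$ and $\psi_u=\omega(d,\pa_ua_+)$. Then $\chi=\omega(d,b_+)$, and
\eqref{eq:Lax} gives
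\begin{equation}\label{eq:d}
d_v=(1-\lambda^{-1})\,p(v)\,\omega(d,b_+)\,b_+.
\end{equation}
We identify $\cS_\lambda$ with $\CC^2$ by $\psi\mapsto d(o_0)$, and define matrices by
$$
d(o_k)=\Pi_k(\lambda)\,d(o_0),\qquad K_k=\Pi_{k+1}\Pi_k^{-1},\qquad
G_k=\Pi_kG\,\Pi_k^{-1}.
$$
We also let $M_k(\lambda)$ be the matrix which takes the value of $(\psi/w,\chi)$
at $z_k$ to its value at $z_{k+1}$. All these matrices have determinant $1$, are
holomorphic on $\CC^*$, and are real for real $\lambda$.

\begin{prop}\label{prop:transfer}
We have
\begin{equation}\label{eq:K-bound}
\|K_k(\lambda)\|+\|M_k(\lambda)\|\le C(1+|\lambda|)\,e^{C/|\lambda|}.
\end{equation}
There are rotations $O_k$, independent of $\lambda$, such that
\begin{equation}\label{eq:factor}
\Pi_k(\lambda^*)=O_k\,\Pi_k(\lambda)\,G(\lambda)^k.
\end{equation}
The matrices $G_k$ are bounded on compact subsets of $\CC^*$, uniformly in $k$.
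\end{prop}

\begin{proof}
Between $z_k'$ and $z_k$, the coefficients of \eqref{eq:d} have integral at most
$C|1-\lambda^{-1}|$, by \eqref{eq:ray}. Between $z_k$ and $z_{k+1}'$ we use instead
the vector $\tilde d$ defined by $\lambda\psi=\omega(\tilde d,a_+)$ and
$\chi=\omega(\tilde d,b_+)$. It satisfies
$$
\tilde d_v=(1-\lambda^{-1})\,w^{-2}\,\omega(\tilde d,a_+)\,a_+,
$$
and \eqref{eq:ray} gives the same bound for this equation. At $z_k$ and $z_k'$ the
matrix $(a_+/w,b_+)$ is bounded and has determinant $1$. So at these points $|d|$
is comparable to $|(\psi/w,\chi)|$, and $|\tilde d|$ is comparable to
$|(\lambda\psi/w,\chi)|$. Gronwall's inequality now gives \eqref{eq:K-bound}.

Let $\psi\in\cS_\lambda$ and $\psi^*=\chi\circ\iota\in\cS_{\lambda^*}$. By
\eqref{eq:reflect}, we have $\psi^*=\omega(d_\psi\circ\iota,a_-)$ and
$\psi^*_u=\omega(d_\psi\circ\iota,\pa_ua_-)$. By Lemma~\ref{lemma:reflect}, the
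vectors $d_{\psi^*}(o_k)$ and $d_\psi(\iota o_k)$ therefore differ by a fixed
rotation, and they are equal for $k=0$. Also $\iota o_k=\Theta^ko_k$, and
$d_\psi(\Theta^ko_k)$ differs from $d_{G^k\psi}(o_k)$ by a fixed rotation. This
proves \eqref{eq:factor}. It implies
$$
G_k(\lambda)=K_k(\lambda)^{-1}\,O_{k+1}^{-1}\,K_k(\lambda^*)\,O_k,
$$
so the last claim follows from \eqref{eq:K-bound}.
\end{proof}

\section{Floquet solutions}\label{sec:Floquet}

Let $\im\lambda>0$ and $\theta=\arg\lambda\in(0,\pi)$. To a solution of
\eqref{eq:Lax} we associate
$$
S=w^{-1}\im(\lambda\psi\bar\chi),\qquad
H=w^{-1}\im(\chi\bar\psi)=\im(\psi_u\bar\psi),\qquad h=w\chi/\psi.
$$
Then
\begin{equation}\label{eq:monotone}
S_u=\im\lambda\,\frac{|\chi|^2}{w^2},\qquad
S_v=-\im\lambda\,\frac{|\psi|^2}{w^2},\qquad
H_u=\im\lambda\;p(u)\,|\psi|^2.
\end{equation}
Thus $S$ is monotone whatever the sign of $p$, but it is singular at the edges. In
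contrast, $H$ is smooth across the edges, but it is monotone only where $p$ has a
sign. The next lemma allows us to pass from one to the other. Note that $S$ has
the sign of $\im(\lambda/h)$, and $H$ has the sign of $\im h$.

\begin{lemma}\label{lemma:sector}
There is an absolute constant $C_1$ with the following property. Suppose that
$w\ne0$ and $p>0$ on a $u$-segment $u_1\le u\le u_2$, and that
\begin{equation}\label{eq:long}
|\lambda|^{1/2}\int_{u_1}^{u_2}p^{1/2}\,du>C_1\log(4/\theta).
\end{equation}
Then for every nonzero solution, $S(u_1)\ge0$ implies $H(u_2)>0$, and
$S(u_2)\le0$ implies $H(u_1)<0$.
\end{lemma}

\begin{proof}
Both $S$ and $H$ are strictly increasing on the segment. Suppose that
$S(u_1)\ge0$ and $H(u_2)\le0$. Then $S>0>H$ in the interior, so
$\varphi=-\arg h$ lies in $(0,\pi-\theta)$. From
$h_u=\lambda pw^2-w^{-2}h^2$ we get
$$
-\varphi_u=\frac{|\lambda|pw^2}{|h|}\sin(\theta+\varphi)
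+\frac{|h|}{w^2}\sin\varphi
\ge2\big(|\lambda|p\sin\varphi\,\sin(\theta+\varphi)\big)^{1/2}.
$$
This contradicts \eqref{eq:long} for large $C_1$, since
$$
\int_0^{\pi-\theta}\big(\sin\varphi\,\sin(\theta+\varphi)\big)^{-1/2}\,d\varphi
\le C\log(4/\theta).
$$
The second statement follows on replacing $(u,\chi)$ by $(-u,-\chi)$.
\end{proof}

\begin{prop}\label{prop:Floquet}
There are constants $\Lambda,A>1$ such that the following hold.
\begin{enumerate}
\item If $|\lambda|>\Lambda$, then $|\Delta(\lambda)|\le e^{C|\lambda|}$. If in
addition $\lambda\notin\RR$, then $\Delta(\lambda)\notin[-2,2]$.
\item For all large $x>0$, each of $[x,Ax]$ and $[-Ax,-x]$ contains an interval
which $\Delta$ maps onto $(-2,2)$.
\item Let $n\ge1$ and $\lambda=x+iy$, with $x^{-n}\le y\le1$ and $x$ large
depending on $n$. Then the eigenvector of $G(\lambda)$ whose eigenvalue has modulus
greater than $1$ satisfies
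$$
0<\arg h(z_k)<\arg\lambda\qquad\text{for all }k.
$$
\end{enumerate}
\end{prop}

\begin{proof}
Up to conjugation, $G$ is the transfer matrix of \eqref{eq:Hill} along a fixed
path made of one $u$-segment and one $v$-segment, each of length $1$. This gives
the bound on $\Delta$. Now let $\lambda$ be real with $|\lambda|$ large. Since
$\lambda p<0$ on some interval, Sturm's theorem shows that a nonzero real solution
has between $c|\lambda|^{1/2}$ and $C|\lambda|^{1/2}$ zeros on the $u$-segment. On
the $v$-segment the coefficients are bounded independently of $\lambda$. Lift the
transfer matrix to the universal cover of $\SL(2,\RR)$. Its rotation number
$\rho(\lambda)$ is then continuous, with
$c|\lambda|^{1/2}\le|\rho|\le C|\lambda|^{1/2}$. Since $\Delta=2\cos\rho$ whenever
$\rho\notin\pi\ZZ$, this proves (ii).

Next let $\im\lambda>0$, and assume that
\begin{equation}\label{eq:large}
|\lambda|^{1/2}\ge C\log(4/\theta)
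\end{equation}
with $C$ large. Consider a $u$-segment of length $2\delta$, centered on an edge,
on which $|u-u_0|\le5\delta$. We claim that if a nonzero solution has $S\ge0$ at
its first endpoint, then it has $S>0$ at its last. If not, we apply
Lemma~\ref{lemma:sector} to the two outer quarters of the segment. We find $H>0$
at a point before the edge and $H<0$ at a point after it, which contradicts
\eqref{eq:monotone}.

Put $v_*=v_k-k$ and $z=(u_0-\delta,v_k)$. Join $z$ to $\Theta z$ by the staircase
with intermediate vertices
$$
(v_*+\delta,v_k),\quad(v_*+\delta,v_k+2\delta-1),\quad
(v_*+3\delta,v_k+2\delta-1),\quad(v_*+3\delta,v_k-1).
$$
Along it $du\ge0\ge dv$, so $S$ is nondecreasing away from the edges. It crosses
two edges, at $u=v_*$ and at $u=v_*+2\delta$, each along a segment of the kind just
considered. Hence $S(z)\ge0$ implies $S(\Theta z)>0$.

The Hermitian form $S(z)$ on $\cS_\lambda$ has signature $(1,1)$. We have shown that
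$G(\lambda)$ maps the closed disc $\{S(z)\ge0\}$ in the projective line into its
interior. So it has an attracting fixed point in the interior. This is an
eigenvector with $S(z)>0$ whose eigenvalue has modulus greater than $1$. In
particular $\Delta(\lambda)\notin[-2,2]$. Applying \eqref{eq:monotone} and
Lemma~\ref{lemma:sector} between $z$ and $z_k$, we get $S(z_k)>0$ and $H(z_k)>0$.
This proves (iii), because \eqref{eq:large} holds there.

Condition \eqref{eq:large} also holds for all large $\lambda$ with
$\theta\ge\pi/2$. For $\theta\le\pi/2$ we use a staircase which crosses the edges
in an interval where $p<0$. The substitution
$(\lambda,p,\psi,\chi)\mapsto(-\bar\lambda,-p,\bar\psi,\bar\chi)$ preserves $S$ and
the $u$-equations. So the claim about crossing an edge holds there with $\theta$
replaced by $\pi-\theta$ in \eqref{eq:large}. Complex conjugation covers the lower
half plane, and (i) follows.
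\end{proof}

We now define the exponent along the ray. Consider
$$
N_k=\frac1k\sum_{j=0}^{k-1}\tr\big(K_j^{-1}K_j'\,G_j\big),
$$
where the prime denotes $d/d\lambda$. By Proposition~\ref{prop:transfer}, these
functions are locally uniformly bounded on $\CC^*$. We fix a subsequence along
which they converge to a holomorphic function $N$, which is real on the real axis.
{\em All limits in $k$ are taken along this subsequence.}

Since $\Delta$ is not constant,
$$
Z=\{(\lambda,\sigma):\ \lambda\in\CC^*,\ \sigma+\sigma^{-1}=\Delta(\lambda),\
\sigma\ne\pm1\}
$$
is a double cover of the complement of a discrete subset of $\CC^*$.

\begin{lemma}\label{lemma:exponent}
Let $e$ be an eigenvector of $G(\lambda)$ with eigenvalue $\sigma$, depending
holomorphically on $(\lambda,\sigma)$ in an open subset of $Z$. The limit
$$
\gamma(\lambda,\sigma)=\lim_kk^{-1}\log|\Pi_k(\lambda)e|
$$
exists locally uniformly, and defines a function on $Z$. It vanishes at all points
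with $\lambda\in\RR$ and $|\Delta(\lambda)|<2$. Moreover
$|\gamma|\le C\log|\lambda|$ for $|\lambda|\ge2$, and
\begin{equation}\label{eq:dgamma}
d\gamma=\re\frac{N\,d\lambda}{\sigma-\sigma^{-1}}.
\end{equation}
\end{lemma}

\begin{proof}
Put $e_k=\Pi_ke$. The eigenprojections
$P_k=(G_k-\sigma^{-1})/(\sigma-\sigma^{-1})$ and their derivatives are locally
uniformly bounded. From $e_k=P_ke_k$ and $P_k=\Pi_kP_0\Pi_k^{-1}$ we get
$$
e_k'=P_k'e_k+\big(\tr(P_0\Pi_k^{-1}\Pi_k')+\kappa\big)e_k,
\qquad\text{where }P_0e'=\kappa e.
$$
Since $K_j^{-1}K_j'$ is trace free,
$$
\tr(P_0\Pi_k^{-1}\Pi_k')=\sum_{j=0}^{k-1}\tr(P_jK_j^{-1}K_j')
=\frac{kN_k}{\sigma-\sigma^{-1}}.
$$
So the differentials of $k^{-1}\log|e_k|$ converge locally uniformly to the right
hand side of \eqref{eq:dgamma}.

If $\lambda$ is real and $|\Delta(\lambda)|<2$, then $P_k$ is the projection onto
$e_k$ along $\bar e_k$. Its norm is
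$|e_k|^2/|\omega(e_k,\bar e_k)|$, and the denominator does not depend on $k$. Hence
$|e_k|$ is bounded above and below, and the limit is $0$. Every component of $Z$
contains such a point, so the limit exists everywhere. The bound on $\gamma$
follows from \eqref{eq:K-bound}.
\end{proof}

On the simply connected domain
$$
D=\{|\lambda|>\Lambda,\ \im\lambda>0\}
$$
let $\sigma(\lambda)$ be the eigenvalue with $|\sigma|>1$. Let $\Omega$ be a
holomorphic function on $D$ with real part $\gamma(\lambda,\sigma(\lambda))$, so that
$\Omega'=N/(\sigma-\sigma^{-1})$.

\begin{lemma}\label{lemma:phase}
For every $n\ge3$, and all $x$ large depending on $n$,
\begin{equation}\label{eq:phase}
\big|\im\Omega(x+1+iy)-\im\Omega(x+iy)\big|\le x^3y,\qquad y=x^{-n}.
\end{equation}
\end{lemma}

\begin{proof}
Proposition~\ref{prop:Floquet}(iii), with $n+1$ in place of $n$, applies near the
segment from $x+iy$ to $x+1+iy$. Choose the eigenvector holomorphically there. Let
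$\xi_k\in\CC^2$ be its value $(\psi/w,\chi)$ at $z_k$, and let $\alpha_k$ be the sum
of the two components. Then $\xi_k/\alpha_k=(1,h)/(1+h)$, with
$0<\arg h<\arg\lambda$. So $|\alpha_k|$ is comparable to $|\xi_k|$, and on the
segment the vector $\xi_k/\alpha_k$ has imaginary part $O(y)$.

We have $\xi_{k+1}=M_k\xi_k$ and $\|M_k^{\pm1}\|\le Cx$. Since $M_k$ is real on the
real axis, Cauchy's estimate gives $\|\im M_k\|\le Cxy$ on the segment. Therefore
$$
|\im(\alpha_{k+1}/\alpha_k)|\le Cxy,\qquad |\alpha_{k+1}/\alpha_k|\ge c/x.
$$
Thus the argument of $\alpha_{k+1}/\alpha_k$ stays within $Cx^2y$ of $\pi\ZZ$. By
continuity, it varies by at most $Cx^2y$ along the segment. The same then holds for
the imaginary part of $k^{-1}\log(\alpha_k/\alpha_0)$.

By \eqref{eq:ray} and \eqref{eq:d}, $|\xi_k|$ is comparable to $|\Pi_ke|$. So the real
parts of the holomorphic functions $k^{-1}\log(\alpha_k/\alpha_0)$ converge to
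$\re\Omega$ uniformly near the segment. Their derivatives then converge to
$\Omega'$, and \eqref{eq:phase} follows.
\end{proof}

\section{A vanishing lemma}\label{sec:vanishing}

This section uses only complex analysis. Recall that a {\em Herglotz function} is a
holomorphic function $B\not\equiv0$ on the upper half plane with $\im B\ge0$. It
has a representation
\begin{equation}\label{eq:Herglotz}
B(\lambda)=b_0+b_1\lambda+\int\Big(\frac1{s-\lambda}-\frac s{1+s^2}\Big)\,d\mu(s),
\end{equation}
with $b_0\in\RR$, $b_1\ge0$, $\mu\ge0$ and $\int(1+s^2)^{-1}d\mu<\infty$. Applied to
$B$ and $-1/B$, this gives $|B|^{\pm1}\le C(1+|\lambda|^2)/\im\lambda$. For these
facts, and for the exponential representation used below, see
\cite{Aronszajn-Donoghue}.

\begin{lemma}\label{lemma:vanishing}
Let $\Delta$ and $N$ be holomorphic in $|\lambda|>\Lambda$ and real on the real axis,
and let $\Delta$ satisfy (i) and (ii) of Proposition~\ref{prop:Floquet}. Let $\Omega$
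be a primitive of $N/(\sigma-\sigma^{-1})$ on $D$. Suppose that
$|\re\Omega|\le C|\lambda|$, that $\re\Omega$ has boundary value $0$ at the real
points where $|\Delta|<2$, and that the conclusion of Lemma~\ref{lemma:phase} holds.
Then $N\equiv0$.
\end{lemma}

\begin{proof}
Suppose that $N\not\equiv0$. We factor $\Omega'$ through a Herglotz function, and
show that its measure decays too fast for $\re\Omega$ to vanish on all the bands.

{\em Step 1: bands and gaps.} The preimage of $[-2,2]$ under $\Delta$ is real. By the
local form of a holomorphic map, a zero of $\Delta^2-4$ is therefore either simple,
or double with $\Delta^2\le4$ at nearby real points. Call the components of
$\{s\in\RR:\ \Delta(s)^2>4\}$ gaps. By (ii), there is $\Lambda_1>\Lambda$ such that
every gap which meets $\{|s|>\Lambda_1\}$ is a bounded interval $(s_j^-,s_j^+)$ whose
endpoints are simple zeros of $\Delta^2-4$.

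The function $\Omega'$ continues analytically to the real points where
$\Delta^2\ne4$. It is real in the gaps and imaginary where $|\Delta|<2$. It also
continues to the double zeros, by Schwarz reflection of the bounded harmonic
function $\re\Omega$. At $s_j^\pm$ it has at worst an inverse square root
singularity. So $\re\Omega$ is continuous there, and vanishes at both ends of each
gap. By Rolle's theorem, $N$ has a zero $s_j\in(s_j^-,s_j^+)$.

{\em Step 2: factorization.} For $|s|>\Lambda_1$ let $\vartheta(s)$ equal $1$ on
$(s_j^-,s_j)$, equal $0$ on $(s_j,s_j^+)$, and equal $1/2$ outside the gaps. Define
$$
B_\pm(\lambda)=\exp\int_{\pm s>\Lambda_1}
\Big(\frac1{s-\lambda}-\frac s{1+s^2}\Big)\vartheta(s)\,ds.
$$
These are Herglotz functions. The boundary argument of $B_\pm$ is $\pi\vartheta$ for
$\pm s>\Lambda_1$, and $0$ elsewhere. In $|\lambda|>\Lambda_1$, the modulus of $B_+B_-$
is comparable to $|\lambda-s_j^\pm|^{-1/2}$ near $s_j^\pm$, and to $|\lambda-s_j|$
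near $s_j$. Hence
$$
V=\Omega'/(B_+B_-)
$$
is locally bounded up to the real axis and real on it. By reflection it is
holomorphic in $|\lambda|>\Lambda_1$.

The bound on $\re\Omega$ gives $|\Omega'|\le C|\lambda|/\im\lambda$ for large
$|\lambda|$. So $|V|\le C|\lambda|^5|\im\lambda|^{-3}$. On a circle
$|\lambda|=\varrho$ we have $|\lambda^2-\varrho^2|=2\varrho|\im\lambda|$. The maximum
principle for $(\lambda^2-\varrho^2)^3(\lambda^2-4\varrho^2)^3V$ on
$\varrho\le|\lambda|\le2\varrho$ therefore bounds $V$ on $|\lambda|=3\varrho/2$ by a
power of $\varrho$. Thus $V$ is meromorphic at infinity, and it is not identically
zero.

Write $\Omega'=UB$, with $U=VB_-$ and $B=B_+$. For large $\lambda$ in the right half
plane, $|\log B_-|\le\log|\lambda|+C$. Hence, after changing the signs of $N$ and
$\Omega$ if necessary, $U$ is real on the far positive axis and
\begin{equation}\label{eq:U}
U(x)\ge x^{-C},\qquad |U(x+iy)|+|U'(x+iy)|\le x^C
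\end{equation}
for $x$ large and $|y|\le1$.

{\em Step 3: decay of the measure.} Let $\mu$ be the measure of $B$ in
\eqref{eq:Herglotz}. It is supported in $[\Lambda_1,\infty)$, and it is nonzero by
(ii). For $x$ large and $0<y\le1/2$, the representation gives
$$
\int_x^{x+1}\im B(s+iy)\,ds\ge c\,\mu([x,x+1]),\qquad
\int_x^{x+1}|B(s+iy)|\,ds\le Cx^2\log\frac1y.
$$
On the other hand, for $s\in[x,x+1]$,
$$
\im\Omega'(s+iy)=U(s)\im B(s+iy)+O\big(x^Cy\,|B(s+iy)|\big).
$$
Integrate this with $y=x^{-n}$, and use \eqref{eq:phase} and \eqref{eq:U}. We obtain
$\mu([x,x+1])\le x^{C-n}$ for $x$ large depending on $n$, with $C$ independent of
$n$. Therefore
\begin{equation}\label{eq:decay}
\mu([x,\infty))=O(x^{-n})\qquad\text{for every }n.
\end{equation}
In particular, after changing $b_0$, we have
$B=b_0+b_1\lambda+\int(s-\lambda)^{-1}d\mu(s)$.

{\em Step 4: the contradiction.} For $x$ large, split $B=B_0+B_1$, where
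$$
B_1(\lambda)=\int_{s>x/2}\frac{d\mu(s)}{s-\lambda}.
$$
On $[x,\infty)$ the function $B_0$ is real, has constant sign, and satisfies
$|B_0(\lambda)|\ge c/\lambda$. Indeed, if $(b_0,b_1)\ne(0,0)$ then the linear part
dominates, and otherwise $B_0(\lambda)\le-\mu([0,x/2])/\lambda$.

By (ii) there are intervals $J_1\subset[x,Ax]$ and $J_2\subset[2Ax,2A^2x]$ which
$\Delta$ maps onto $(-2,2)$. By (i) and Cauchy's estimate for $\Delta'$, their lengths
are at least $e^{-Cx}$. For $x_1\in J_1$ and $x_2\in J_2$, let $\Gamma$ be the polygonal
path through $x_1$, $x_1+i$, $x_2+i$, $x_2$. Then
$$
0=\re\Omega(x_2)-\re\Omega(x_1)
=\int_{x_1}^{x_2}UB_0\,d\lambda+\re\int_\Gamma UB_1\,d\lambda.
$$
By \eqref{eq:U}, the first integral has modulus at least $x^{-C}$. The second has
modulus at most
$$
x^C\int_{s>x/2}\Big(1+\log_+\frac1{|s-x_1|}+\log_+\frac1{|s-x_2|}\Big)\,d\mu(s).
$$
Average over $x_1\in J_1$ and $x_2\in J_2$. Each logarithm has average at most $Cx$,
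so $x^{-C}\le x^C\mu([x/2,\infty))$. This contradicts \eqref{eq:decay}.
\end{proof}

\section{Formation of singularities}\label{sec:sing}

We first describe how a string can cease to exist. No assumption on $p$ is needed
for this.

\begin{prop}\label{prop:continuation}
In the null coordinates of Section~\ref{sec:spinors}, every string has a unique
maximal continuation from a neighborhood of $\cC$ to a set $W\cap\{u+v<\tau_*\}$,
$0<\tau_*\le\infty$. If $\tau_*<\infty$, then $w$ is unbounded as $u+v\to\tau_*$.
\end{prop}

\begin{proof}
By Lemma~\ref{lemma:reflect}, $(a,b)=(a_+,b_+)$ is a smooth solution of the
semilinear hyperbolic system \eqref{eq:semilinear} near $u+v=0$, and it is periodic
in space up to a rotation. It has a unique maximal smooth extension to a slab
$u+v<\tau_*$, and it is unbounded if $\tau_*<\infty$. If $w=\omega(a,b)$ is bounded,
the system is linear with bounded coefficients, so $(a,b)$ is bounded on finite
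slabs. It remains to check that the extension defines a string.

The system gives $\pa_v\omega(a,a_u)=\pa_u\omega(b,b_v)=0$, so both of these
quantities remain equal to $1$. Also $w_u=\omega(a_u,b)$ and $w_v=\omega(a,b_v)$. Hence
$$
b=wa_u-w_ua,\qquad a=w_vb-wb_v.
$$
At a zero of $w$ this gives $w_uw_v=-1$. So the zero set consists of disjoint
timelike curves, each of which can be followed back to $u+v=0$. The same identities
show that $(a,b)$ is a fundamental solution of \eqref{eq:Lax} with $\lambda=1$. Thus
\eqref{eq:Gauss} holds, and $(a_-,b_-)$ extends by \eqref{eq:Hill}.

The relations \eqref{eq:reflect} persist, by uniqueness for \eqref{eq:semilinear}.
Therefore $w$ vanishes exactly on the edges, and \eqref{eq:bc} holds. Now
\eqref{eq:frame} defines a timelike minimal surface in the interior of $W$. The matrix
$wX$ is smooth and nonzero up to the edges, with determinant $-w^2$. So the surface
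extends to the compactification as a smooth timelike immersion, transversal to the
boundary. By \eqref{eq:bc}, its edges lie on the prescribed lines.
\end{proof}

By Corollary~\ref{cor:global}, a global string has $\tau_*=\infty$. Under the
hypothesis of Theorem~\ref{thm:intro-sign}, the function $p$ takes both signs, since
$\cC$ may be taken close to $t=0$. That theorem thus follows from
Proposition~\ref{prop:continuation} and the next result.

\begin{thm}\label{thm:sign}
If $p$ takes both signs, then $\tau_*<\infty$.
\end{thm}

\begin{proof}
Suppose that $\tau_*=\infty$, so that Sections~\ref{sec:transfer} and
\ref{sec:Floquet} apply. The hypotheses of Lemma~\ref{lemma:vanishing} hold by
Proposition~\ref{prop:Floquet} and Lemmas~\ref{lemma:exponent} and
\ref{lemma:phase}. Hence $N$ vanishes on all of $\CC^*$. By \eqref{eq:dgamma},
$\gamma$ is locally constant on $Z$. It has a zero in each component, so
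$\gamma\equiv0$. Thus $\|\Pi_k(\lambda)\|=e^{o(k)}$ along our subsequence, for every
$\lambda$ with $\Delta(\lambda)^2\ne4$.

Choose $\lambda\in D$ with $\Delta(\lambda^*)^2\ne4$. By \eqref{eq:factor},
$$
|\sigma(\lambda)|^k\le\|G(\lambda)^k\|\le\|\Pi_k(\lambda)\|\,\|\Pi_k(\lambda^*)\|
=e^{o(k)}.
$$
This is impossible, since $|\sigma(\lambda)|>1$.
\end{proof}

\begin{rem}
The last step uses the curvature of the ambient space. In Minkowski space the term
$w^{-2}$ is absent from the Gauss equation, and the Lax pair loses the symmetry
which exchanges $\lambda=0$ with $\lambda=\infty$.
\end{rem}

It remains to see that antipodal ends force a change of sign.

\begin{thm}\label{thm:antipodal}
Let $\phi_0=\pi$, and consider a string whose initial curve is embedded. If it is not
the straight string, then $\tau_*<\infty$. In particular it is not global.
\end{thm}

\begin{proof}
Suppose that $\tau_*=\infty$. By Theorem~\ref{thm:sign}, $p$ does not change sign. We
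show that $p\equiv0$.

Let $J=\sR_{\pi/2}$. By \eqref{eq:frame} we have $\nu=Y_+JY_-^T=Y_+Y_-^{-1}J$. Since
$R_0=I$, the normal equals $J$ on both edges. So along any curve from one edge to
the other, $\nu$ is a loop in $\SL(2,\RR)$, and its homotopy class does not depend on
the curve.

We compute this class on a slice $t=\text{const}$. It is the winding number of the
projection $\nu'$ of $\nu$ to the plane spanned by $I$ and $J$. In this plane the
projection of $X$ is the spatial position $r\sR_\phi$. Since $\nu$ is orthogonal to
$X$ and to the slice, $\nu'$ is normal to the curve $c_t$ for the hyperbolic metric.
In particular it is never tangent to $c_t$. Hence its winding number is the total
turning of $c_t$, divided by $2\pi$. This does not depend on $t$. It is zero at
$t=0$ by Hopf's theorem on turning tangents, because $c_0$ is embedded and runs off
to infinity radially in opposite directions. So the loop is contractible.

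Now take a $u$-segment from one edge to the other. It covers a full period of $p$.
The paths $Y_+$ and $Y_-$ along it have the same endpoints and are homotopic, so
$a_+$ and $a_-$ turn through the same angle. Both turn monotonically, since
$\omega(a_\pm,\pa_ua_\pm)=1$. We have
$$
\pa_u^2a_\pm=(Q\pm p)\,a_\pm,\qquad w_{uu}=Qw,
$$
and $w$ vanishes exactly at the two ends of the segment. Suppose that $p\ge0$ and
$p\not\equiv0$. By Sturm's comparison theorem, every linear combination of the
components of $a_-$ has a zero in the open segment, so $a_-$ turns by more than
$\pi$. Also, no nontrivial combination of the components of $a_+$ has two zeros in
the closed segment, so $a_+$ turns by less than $\pi$. This is a contradiction. The
case $p\le0$ is the same with $a_+$ and $a_-$ interchanged.

Thus $p\equiv0$. The second fundamental form is transported along reflected null
lines, so it also vanishes in the past of $\cC$. By \eqref{eq:structure},
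$\nu\equiv J$. Hence $\langle X,J\rangle=r\sin\phi=0$, and the string is $\Sigma_0$.
\end{proof}

\end{document}
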